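\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\linmass}{\dot{\mathcal M}}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title{Angular momentum and gauge invariant charges for linearized gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aksteiner and Andersson expressed the linearized mass of a perturbed Kerr black hole in terms of the undifferentiated linearized Weyl scalars and tetrad. The corresponding problem for angular momentum, for which there is no Killing spinor, was left open. We give such a formula on every Boyer-Lindquist sphere of the Kerr exterior, for all $|a|\le M$. The method yields both charges on stationary axisymmetric vacuum backgrounds of any Petrov type. We also show that on any vacuum background, a two-form of this algebraic kind is closed in spacetime only if it comes from a Killing spinor. Allowing derivatives of the curvature, we construct explicit closed two-forms for both mass and angular momentum on the Kerr exterior which are gauge invariant at each point.
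\end{abstract}

\maketitle

\section{Introduction}

A perturbed Kerr black hole is expected to settle down to a member of the Kerr family with slightly different parameters. In the linearized theory this change is recorded by two conserved charges, the linearized mass $\dot M$ and angular momentum $\dot J$. The modes which carry them do not decay. They have to be separated from the radiation in the stability problem \cite{ABBM,HHV}, and they have to be restored when a metric is reconstructed from the Teukolsky scalars \cite{Merlin,vdM}. Since much of this analysis is done at the level of curvature, one would like to read off the charges from the linearized curvature.

The Maxwell field shows what one may hope for. Its charges are integrals of a two-form which is closed, algebraic in the field strength, and gauge invariant at each point. The same is true for linearized gravity on Minkowski space, where the two-forms are obtained by spin-lowering with Killing spinors \cite{PR2,HHL}, and on anti-de Sitter space, see \cite{AT} and references therein.

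On a vacuum background of Petrov type D, Aksteiner and Andersson \cite[Theorem 5.1]{AA}, building on work of Fackerell \cite{Fackerell}, obtained a closed two-form $\linmass$ which is algebraic in the linearized Weyl scalars and the linearized tetrad. On Kerr,
\begin{equation}\label{eq:AA}
\dot M=\frac{1}{4\pi\i}\int_S\linmass .
\end{equation}
The form $\linmass$ changes by an exact form under coordinate gauge transformations. Two questions were left open in \cite{AA}. The first is to derive \eqref{eq:AA} directly from the canonical charge of \cite{IW}, without a limit at infinity. The second is to find a corresponding formula for $\dot J$. The difficulty is that the axial Killing field is not the divergence of a Killing spinor, see also \cite[\S 2.3]{HLV}.

Andersson and Araneda \cite{AnAr} have extended $\linmass$ to Hermitian Einstein manifolds, but on Kerr their charge again gives only the mass. Altas and Tekin \cite{AT} obtain curvature formulas for all Killing fields of flat and anti-de Sitter space, and point out that background Weyl curvature prevents a direct extension of their argument. The angular momentum on Schwarzschild was treated by Jezierski \cite{Jezierski}. As far as we know, the rotating case has remained open.

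Our first result is a formula
\begin{equation}\label{eq:introJ}
\dot J=\frac1{8\pi}\Re\int_{S^2(t,r)}
\Big(w_2\dot\Psi_2+w_1(\dot\Psi_1-\dot\Psi_3)+w_0(\dot\Psi_0+\dot\Psi_4)\Big)\d\mu
+\frac1{8\pi}\int_{S^2(t,r)}\mathcal T ,
\end{equation}
valid in any gauge on every Boyer-Lindquist sphere of the Kerr exterior, see Theorem \ref{thm:kerr}. Here $\d\mu=\sin\theta\,\d\theta\wedge\d\phi$, and $\mathcal T$ is algebraic in the linearized tetrad, like the tetrad term in $\linmass$. The weights depend only on the background, and are determined by an explicit regular linear ordinary differential equation.

The derivation rests on two observations. The Killing spinor equation is needed only in directions tangent to the sphere. Further, only the real part of the vector field appearing in that equation has to be Killing, while the imaginary part can be chosen freely. Imposing a twistor equation along a surface is an idea of Penrose \cite{Penrose}, and it is the free imaginary part which makes our system solvable. The method does not use algebraic speciality. It gives both charges on any stationary axisymmetric vacuum background, for all spheres of revolution satisfying a convexity condition, see Theorem \ref{thm:axi}.

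The second result explains why \eqref{eq:introJ} has to be adapted to a surface. Theorem \ref{thm:class} determines, on an arbitrary vacuum background, all closed two-forms which are algebraic in the linearized curvature and tetrad. They correspond exactly to Killing spinors, so that on Kerr there are none beyond $\linmass$.

The third result shows that this obstruction disappears once derivatives of the curvature are allowed, and that pointwise gauge invariance can then be achieved as well. In Theorem \ref{thm:inv} we give explicit, smooth, closed two-forms $\GG_M,\GG_J$ on the Kerr exterior which vanish identically for pure gauge perturbations and satisfy
\[
\dot M=\int_S\GG_M,\qquad \dot J=\int_S\GG_J
\]
for every sphere $S$ surrounding the black hole.

Section \ref{sec:prelim} fixes notation. In section \ref{sec:charges} we write the canonical charge in bivector form, derive \eqref{eq:AA} from it, and prove the classification. Formula \eqref{eq:introJ} is obtained in section \ref{sec:angmom} and the gauge invariant forms in section \ref{sec:inv}. Section \ref{sec:concl} discusses the scope of the results, and the appendix collects the Kerr expressions that we use.

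\section{Preliminaries and notation}\label{sec:prelim}

Let $(N,g)$ be a smooth, oriented and time oriented vacuum spacetime of signature $+---$. Let $e^a$ be an orthonormal coframe, with dual frame $e_a$ and connection forms given by $\d e^a=-\omega^a{}_b\wedge e^b$. We use the bivector formalism in an orthonormal triad, cf.\ \cite{Plebanski}. With $i,j,k\in\{1,2,3\}$, set
\begin{equation}\label{eq:ZA}
Z^k=e^0\wedge e^k+\tfrac{\i}{2}\epsilon_{kij}\,e^i\wedge e^j,\qquad
A^k=\tfrac12\epsilon_{kij}\,\omega_{ij}+\i\,\omega_{0k}.
\end{equation}
Triples of forms are multiplied by the complex bilinear dot and cross products, with the wedge product understood. The covariant exterior derivative is denoted by $D$, so that $D=\d+A\times{}$ on triples, and $\iota_v$ is contraction with $v$. We have $Z^i\wedge Z^j=2\i\delta^{ij}e^0\wedge e^1\wedge e^2\wedge e^3$. The equations of structure are
\begin{equation}\label{eq:structure}
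DZ=0,\qquad F:=\d A+\tfrac12A\times A=-\i WZ,
\end{equation}
where the symmetric trace-free matrix $W$ represents the Weyl spinor. In the null tetrad $l,n=(e_0\pm e_1)/\sqrt2$, $m=(e_2+\i e_3)/\sqrt2$,
\begin{equation}\label{eq:dict}
\begin{gathered}
W_{11}=2\Psi_2,\qquad W_{12}=\Psi_3-\Psi_1,\qquad W_{13}=\i(\Psi_1+\Psi_3),\\
W_{22}=\tfrac12(\Psi_0+\Psi_4)-\Psi_2,\qquad W_{23}=\tfrac\i2(\Psi_4-\Psi_0).
\end{gathered}
\end{equation}
The bivectors numbered $0,1,2$ in \cite{AA} are $\frac12(Z^2-\i Z^3)$, $-Z^1$ and $-\frac12(Z^2+\i Z^3)$.

Suppose that real skew forms $X_{ab}$ and $B^{ab}$ are turned into triples in the same way as $\omega_{ab}$ and $e^a\wedge e^b$ in \eqref{eq:ZA}. Expanding the product, with $\epsilon_{0123}=1$, gives
\begin{equation}\label{eq:pairing}
X\cdot B=\tfrac14\epsilon_{abcd}X^{ab}\wedge B^{cd}+\tfrac\i2X_{ab}\wedge B^{ab}.
\end{equation}

A perturbation is given by $\dot e^a=H^a{}_be^b$, with $H$ a smooth real tensor field, and the linearized metric is $h_{ab}=2H_{(ab)}$. Variations are denoted by a dot or by $\delta$. The quantities $\dot Z,\dot A,\dot W$ are tensorial under changes of the background frame, so a frame which is singular on an axis causes no difficulty. We call the perturbation a \emph{solution} if $h$ satisfies the linearized vacuum equations. In that case $\dot W$ is symmetric and trace-free, and
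\begin{equation}\label{eq:lin}
D\dot e^a=-\dot\omega^a{}_b\wedge e^b,\qquad D\dot Z=-\dot A\times Z,\qquad
D\dot A=\dot F=-\i\dot WZ-\i W\dot Z .
\end{equation}
From \eqref{eq:pairing} and the first of these equations, every real vector field $v$ satisfies
\begin{equation}\label{eq:torsion}
\Im(\dot A\cdot\iota_vZ)=v^a\dot\omega_{ab}\wedge e^b=-v_aD\dot e^a .
\end{equation}

A perturbation is \emph{pure gauge} if $\dot e^a=\lie_\nu e^a-\lambda^a{}_be^b$, for a vector field $\nu$ (coordinate gauge) and a skew $\lambda_{ab}$ (tetrad gauge). Writing $\lambda$ also for the corresponding triple, we then have
\begin{equation}\label{eq:gauge}
\dot Z=D\iota_\nu Z-(\iota_\nu A+\lambda)\times Z,\qquad
\dot A=\iota_\nu F+D(\iota_\nu A+\lambda).
\end{equation}

For a Killing field $\eta$, let $P=P_\eta$ be the triple of $P_{ab}=\nabla_b\eta_a$. In an $\eta$-invariant frame $P=\iota_\eta A$, and $\lie_\eta Z=0$, $\lie_\eta A=0$ become the covariant identities
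\begin{equation}\label{eq:killing}
D\iota_\eta Z=P\times Z,\qquad DP=-\iota_\eta F=\i W\iota_\eta Z .
\end{equation}

Finally, a triple of functions $\kappa$ is the same as a symmetric spinor $\kappa_{AB}$. The Killing spinor equation $\nabla_{A'(A}\kappa_{BC)}=0$ says that only the vector part of its derivative is present, that is,
\begin{equation}\label{eq:KS}
D\kappa=\iota_VZ
\end{equation}
for some complex vector field $V$. In vacuum, $V$ is then a complex Killing field \cite{HS}. On a type D background in a principal frame, the solutions of \eqref{eq:KS} are the constant multiples of $(\psi,0,0)$, where $\psi\propto\Psi_2^{-1/3}$, see \cite[\S 4.2]{AA}.

\section{Conserved charges}\label{sec:charges}

\subsection{The canonical charge}

For a Killing field $\eta$, define
\begin{equation}\label{eq:k}
k_\eta=P\cdot\dot Z+\dot A\cdot\iota_\eta Z .
\end{equation}
This is the self-dual version of the surface charge of tetrad gravity \cite{BMR,FH}. The following properties are essentially known. We prove them since the exact terms will be needed.

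\begin{prop}\label{prop:k}
For every solution, $k_\eta$ is closed. If $\eta$ is real, then $\Im k_\eta=-\d(\eta_a\dot e^a)$, and $-\frac1{8\pi}\Re k_\eta$ is the canonical charge form of \cite{AD,IW} up to an exact form. For a pure gauge perturbation,
\begin{equation}\label{eq:kgauge}
k_\eta=\d\big(P\cdot\iota_\nu Z+(\iota_\nu A+\lambda)\cdot\iota_\eta Z\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:lin} and \eqref{eq:killing},
\begin{align*}
\d k_\eta&=\i(W\iota_\eta Z)\cdot\dot Z-P\cdot(\dot A\times Z)+\dot F\cdot\iota_\eta Z-\dot A\cdot(P\times Z)\\
&=-\tfrac\i2\dot W_{ij}\,\iota_\eta(Z^i\wedge Z^j)=0 .
\end{align*}
Equation \eqref{eq:kgauge} follows from \eqref{eq:gauge} and \eqref{eq:killing}, because the symmetry of $W$ gives $DP\cdot\iota_\nu Z=\iota_\nu F\cdot\iota_\eta Z$. By \eqref{eq:pairing}, $\Im(P\cdot\dot Z)=-D\eta_a\wedge\dot e^a$, and adding \eqref{eq:torsion} gives the imaginary part.

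In view of \eqref{eq:kgauge}, we may compute the real part in the tetrad gauge $H=h/2$. There $\dot\omega_{ab}=-\nabla_{[a}h_{b]c}\,e^c$, and \eqref{eq:pairing} yields
\[
\Re k_\eta=\tfrac12\epsilon_{abcd}\big(P^{ab}\dot e^c+\eta^c\dot\omega^{ab}\big)\wedge e^d
=\tfrac14\epsilon_{abcd}U^{ab}e^c\wedge e^d,
\]
where
\[
U^{ab}=\eta^{[a}\nabla_ch^{b]c}-\eta^{[a}\nabla^{b]}h^c{}_c-\eta_c\nabla^{[a}h^{b]c}
-\tfrac12h^c{}_c\nabla^a\eta^b+h^{c[a}\nabla_c\eta^{b]}
\]
is the Abbott-Deser superpotential.
\end{proof}

On Kerr, the linearized mass and angular momentum are therefore
\begin{equation}\label{eq:MJ}
\dot M=-\frac1{8\pi}\int_Sk_{\partial_t},\qquad \dot J=\frac1{8\pi}\int_Sk_{\partial_\phi},
\end{equation}
where $S$ is any closed surface homologous to $S^2(t,r)$, the latter oriented by $\d\mu$. Both integrals are real. The normalization is checked on the Kerr family in the appendix.

\subsection{Charges from Killing spinors}

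Let $\kappa$ solve \eqref{eq:KS}, and extend \eqref{eq:k} complex linearly in $\eta$. Since
\begin{equation}\label{eq:parts}
\dot A\cdot D\kappa=\kappa\cdot\dot F-\d(\kappa\cdot\dot A),
\end{equation}
we find
\begin{equation}\label{eq:lowering}
k_V+\d(\kappa\cdot\dot A)=\kappa\cdot\dot F+P_V\cdot\dot Z .
\end{equation}
On a type D background take $\kappa=(\psi,0,0)$. Applying $D$ to \eqref{eq:KS} gives $F\times\kappa=P_V\times Z$, and hence $P_V=(-\i\psi\Psi_2,0,0)$. By \eqref{eq:dict}, the two-form of \cite{AA} is
$\linmass=-\frac12\psi(\dot W_{1j}Z^j+3\Psi_2\dot Z^1)$. Thus \eqref{eq:lowering} reads
\begin{equation}\label{eq:direct}
2\i\linmass=k_V+\d(\psi\dot A^1).
\end{equation}
On Kerr, $\psi=r-\i a\cos\theta$ and $V=\partial_t$. Integrating \eqref{eq:direct} gives \eqref{eq:AA} with no asymptotic assumption, which answers the first question of \cite{AA}.

We now show that \eqref{eq:lowering} exhausts the conservation laws of this kind. Call a real two-form \emph{algebraic} if it is given by $\BB=\mathcal U(\dot W)+\mathcal V(H)$, where $\mathcal U,\mathcal V$ are smooth real-linear bundle maps. No invariance or covariance is assumed of $\mathcal U$ and $\mathcal V$. Call $\BB$ \emph{conserved} if $\d\BB=0$ for every local solution.

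\begin{thm}\label{thm:class}
On any vacuum background, the conserved algebraic two-forms are exactly
\[
\BB_\kappa=\Re\big(\kappa\cdot\dot F+P_V\cdot\dot Z\big),
\]
where $\kappa$ is a Killing spinor. On Kerr they are the forms $\Re(c\linmass)$, $c\in\mathbb C$, and none of them has charge $\dot J$.
\end{thm}

The proof requires a supply of local solutions. Fix $o\in N$ and normal coordinates $X^a$ at $o$. The metrics $g_\varepsilon=g_{ab}(\varepsilon X)\d X^a\d X^b$ are vacuum, depend smoothly on $\varepsilon$, and are flat for $\varepsilon=0$.

\begin{lemma}\label{lem:local}
Let $h_0$ be a smooth solution on Minkowski space in Lorenz gauge. For small $\varepsilon$ there are solutions $h_\varepsilon$ on $g_\varepsilon$, defined on a fixed neighbourhood of $0$, which converge smoothly to $h_0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the trace reverse of the unknown, and put $C_b=\nabla^a\gamma_{ab}$. The gauge reduced equation is a wave equation for $\gamma$ which implies $\Box C_b=0$. It is therefore enough to find Cauchy data on the unit ball in $\{X^0=0\}$ which satisfy $C_b=\partial_0C_b=0$ and converge to those of $h_0$.

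Take $\gamma_{ij}$ and $\partial_0\gamma_{ij}$ from $h_0$. For small $\varepsilon$, the equations $C_b=0$ determine $\partial_0\gamma_{0b}$ in terms of the other data. After $\partial_0^2\gamma$ is eliminated by the wave equation, $\partial_0C_b=0$ becomes a linear second order system for $\gamma_{0b}$ on the ball, with coefficients smooth in $\varepsilon$. At $\varepsilon=0$ it is
\[
\partial_i\partial_i\gamma_{00}=\partial_i\partial_j\gamma_{ij},\qquad
\partial_i\partial_i\gamma_{0j}=\partial_i\partial_0\gamma_{ij}.
\]
The Dirichlet problem with the boundary values of $h_0$ is thus uniquely solvable for small $\varepsilon$, and Schauder estimates give smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The form $\BB_\kappa$ is algebraic by \eqref{eq:lin} and conserved by \eqref{eq:lowering}.

For the converse, suppose that a linear differential expression in $h$ of order $n$ vanishes at $o$ for all local solutions. Apply it to the solution with components $\varepsilon^nh_\varepsilon(X/\varepsilon)$ and let $\varepsilon\to0$. It follows that its part of order $n$, with coefficients frozen at $o$, annihilates $h_0$ at the origin. We use this with $H=h/2$ and
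\begin{equation}\label{eq:waves}
(h_0)_{ab}=\Re\big(c\,f_af_b(\ell_dX^d)^n\big),\qquad
\ell_a=\alpha_A\pi_{A'},\quad f_a=\alpha_A\rho_{A'},\quad \pi_{A'}\rho^{A'}=1 ,
\end{equation}
where $c\in\mathbb C$ and the spinors are constant. These are transverse trace-free flat solutions. Their Weyl spinor is a nonzero constant times $c(\ell_dX^d)^{n-2}\alpha_A\alpha_B\alpha_C\alpha_D$.

Let $\BB$ be conserved, and write $\mathcal U=\Re\mathcal U_{\mathbb C}$ with $\mathcal U_{\mathbb C}$ complex linear. The third order part of $\d\BB$ comes from $e^a\wedge\mathcal U(\nabla_a\dot W)$. Taking $n=3$ gives $\ell\wedge\mathcal U_{\mathbb C}(\alpha^4)=0$ for every $\pi_{A'}$. Hence
\[
\mathcal U_{\mathbb C}(\alpha^4)_{ab}=Q(\alpha)\,\alpha_A\alpha_B\epsilon_{A'B'} .
\]
The function $Q$ is holomorphic on $\mathbb C^2\setminus\{0\}$ and homogeneous of degree two, so it is a quadratic form. Fourth powers span the symmetric four-spinors. Therefore $\mathcal U_{\mathbb C}$ is contraction with a symmetric spinor, that is, $\mathcal U_{\mathbb C}(\dot W)=-\i\kappa\cdot\dot WZ$ for a unique smooth $\kappa$.

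Now $\BB-\Re(\kappa\cdot\dot F)$ is algebraic in $H$, and $D\dot F=F\times\dot A$ is of first order. Thus $\d\BB$ equals $\Re(-\i\dot W_{ij}D\kappa^i\wedge Z^j)$ up to terms of order at most one. Taking $n=2$ shows that $\dot W_{ij}D\kappa^i\wedge Z^j=0$ for all symmetric trace-free $\dot W$. In spinor notation, $\Phi^{ABCD}\nabla_{A'B}\kappa_{CD}=0$ for all symmetric $\Phi$, which is the Killing spinor equation.

The difference $\BB-\BB_\kappa=\mathcal V'(H)$ is then conserved. Pure gauge perturbations realize every one-jet of $H$ at $o$. Choosing $H=0$ and $\nabla H=\ell\otimes H_1$ at $o$ gives $\ell\wedge\mathcal V'(H_1)=0$ for all real covectors $\ell$ and all $H_1$. Hence $\mathcal V'=0$.

On Kerr the forms $\BB_\kappa$ are the forms $\Re(c\linmass)$, by \eqref{eq:direct}, and their charges are multiples of $\dot M$. A variation of $a$ at fixed $M$ has $\dot M=0$ and $\dot J\ne0$.
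\end{proof}

\section{Angular momentum in terms of linearized curvature}\label{sec:angmom}

To evaluate a charge on a given surface, one needs much less than a Killing spinor.

\begin{prop}\label{prop:surface}
Let $\eta$ be a real Killing field and $S$ a closed oriented surface. Suppose that a smooth triple $\kappa$ and a smooth real spacetime vector field $v$, both defined along $S$, satisfy
\begin{equation}\label{eq:tang}
D\kappa=\iota_VZ\quad\text{pulled back to }S,\qquad V=\eta+\i v .
\end{equation}
Then every solution defined near $S$ satisfies $\int_Sk_\eta=\int_S\mathcal N$, where
\begin{equation}\label{eq:N}
\mathcal N=\Re\big(-\i\kappa\cdot\dot WZ+(P-\i W\kappa)\cdot\dot Z\big)+Dv_a\wedge\dot e^a .
\end{equation}
The two-form $\mathcal N$ on $S$ is algebraic in $\dot W$ and $H$, is tetrad gauge invariant, and changes by an exact form under coordinate gauge transformations.
\end{prop}

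\begin{proof}
By \eqref{eq:torsion}, $\Re(\dot A\cdot\iota_VZ)=\Re(\dot A\cdot\iota_\eta Z)+v_aD\dot e^a$. Using \eqref{eq:tang} and \eqref{eq:parts} on the left, we obtain on $S$
\[
\mathcal N=\Re k_\eta+\d\big(\Re(\kappa\cdot\dot A)+v_a\dot e^a\big).
\]
Together with Proposition \ref{prop:k}, this gives the charge and the behaviour under coordinate gauge transformations. For a tetrad gauge transformation, \eqref{eq:pairing} gives $v_a\dot e^a=\Re(\i\lambda\cdot\iota_vZ)$. Then, by \eqref{eq:kgauge},
\[
\mathcal N=\d\Re(\lambda\cdot\iota_VZ+\kappa\cdot D\lambda)=\d\,\d\Re(\lambda\cdot\kappa)=0 .\qedhere
\]
\end{proof}

We shall solve \eqref{eq:tang} with $\kappa=(\kappa_1,\kappa_2,0)$, for which
\begin{equation}\label{eq:Dkappa}
D\kappa=\big(\d\kappa_1-A^3\kappa_2,\ \ \d\kappa_2+A^3\kappa_1,\ \ A^1\kappa_2-A^2\kappa_1\big).
\end{equation}

\subsection{Stationary axisymmetric spacetimes}

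Consider a vacuum metric with a regular axis, in the standard form
\begin{equation}\label{eq:circular}
g=L^2\d t^2-R^2(\d\phi-\Omega\,\d t)^2-g_{(2)} .
\end{equation}
Here $L>0$, $R$, $\Omega$ and the Riemannian metric $g_{(2)}$ are defined on the space of orbits. Let $S$ be a smooth sphere of revolution in a slice of constant $t$. Choose $e_0$ normal to the slice, $e_1$ normal to $S$ within the slice, $e_2$ along the meridians, and $e_3=R^{-1}\partial_\phi$. Let $c_2$ and $c_3=e_1(R)/R$ be the principal curvatures of $S$ in the slice.

\begin{thm}\label{thm:axi}
Suppose that $c_3$ vanishes nowhere on $S$, poles included. Then \eqref{eq:tang} has a smooth solution for every real constant linear combination $\eta$ of $\partial_t$ and $\partial_\phi$. Consequently, whatever the Petrov type of \eqref{eq:circular}, both the linearized mass and the linearized angular momentum are integrals over $S$ of algebraic expressions of the form \eqref{eq:N}.
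\end{thm}

\begin{proof}
The second fundamental form of the slice is proportional to the symmetric product of $\d\Omega$ and $e^3$. Denote its $13$ and $23$ components by $b_1,b_2$. Define a coordinate $z$ on $S$ by $\d z=Re^2$, and let a prime denote $\d/\d z$. Pulled back to $S$,
\[
A=\big((R'+\i b_1)e^3,\ (-c_3+\i b_2)e^3,\ (c_2+\i b_2)e^2\big),
\]
and for $V=V^0e_0+V^3e_3$ we have $\iota_VZ=(-\i V^3e^2,\,V^0e^2,\,V^0e^3)$. Take $\kappa_1=\kappa_1(z)$ and $\kappa_2=Rw(z)$. By \eqref{eq:Dkappa}, the equation $D\kappa=\iota_VZ$ is equivalent to
\begin{subequations}
\begin{align}
V^3&=\i R\big(\kappa_1'-(c_2+\i b_2)w\big),\label{eq:ax1}\\
V^0&=(c_3-\i b_2)\kappa_1+(RR'+\i Rb_1)w,\label{eq:ax2}\\
w'&=\frac{\i b_1}{R}\,w-\frac{c_2-c_3+2\i b_2}{R^2}\,\kappa_1 .\label{eq:ax3}
\end{align}
\end{subequations}
We use the first two equations to define $V$. The requirement $\Re V=\eta=\eta^0e_0+\eta^3e_3$ becomes
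\begin{subequations}
\begin{align}
c_3\Re\kappa_1&=\eta^0-b_2\Im\kappa_1-\Re\big((RR'+\i Rb_1)w\big),\label{eq:ax4}\\
\Im\kappa_1'&=\Im\big((c_2+\i b_2)w\big)-\eta^3/R .\label{eq:ax5}
\end{align}
\end{subequations}
Since $c_3\neq0$, equation \eqref{eq:ax4} eliminates $\Re\kappa_1$. Then \eqref{eq:ax3} and \eqref{eq:ax5} form an inhomogeneous linear system for $\Re w$, $\Im w$ and $\Im\kappa_1$.

This system is regular at the poles. Indeed, $z$ has nondegenerate extrema there, so smooth rotation invariant functions on $S$ are smooth functions of $z$ on its closed interval of values. This applies to $c_2$, $c_3$, $\eta^0$, $\eta^3/R$ and $R^2$, and hence to $RR'$. The frame components of a smooth invariant one-form are $R$ times such functions, and those of a smooth invariant trace-free symmetric tensor are $R^2$ times such functions. Now $b_1$ is a component of the first kind, while $b_2$ and $c_2-c_3$ are of the second kind. All coefficients are therefore smooth on the closed interval, and solutions exist on all of it.

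Finally, $e_0,e_1,Re_2,Re_3$ are smooth along $S$, and $\kappa_2/R$, $V^3/R$ are smooth functions. Hence $\kappa$ and $V$ are smooth.
\end{proof}

\subsection{The Kerr spacetime}

From now on the background is the Kerr exterior $r>M+\sqrt{M^2-a^2}$, with $M>0$ and $|a|\le M$, in the Carter frame given in the appendix. We write
\begin{equation}\label{eq:notation}
\begin{gathered}
x=\cos\theta,\qquad s=\sin\theta,\qquad y=ax,\qquad p=r-\i y,\qquad \Sigma=p\bar p,\\
\Delta=r^2-2Mr+a^2,\qquad \beta=x-\i as^2\,\frac{p+M}{p^2},
\end{gathered}
\end{equation}
so that $\Psi_2=-M/p^3$. Fix $r$. For a complex function $q(y)$, put
\begin{equation}\label{eq:E}
\begin{aligned}
E_1[q]&=\i p^2\partial_yq+(3p+M)q,\\
E_2[q]&=\big(M(a^2-y^2)-rp^2\big)\partial_yq+3\i(rp+M\bar p)q .
\end{aligned}
\end{equation}

\begin{thm}\label{thm:kerr}
The initial value problem
\begin{equation}\label{eq:ode}
\Re E_1[q]=1,\qquad \Re E_2[q]=0,\qquad q(0)=0
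\end{equation}
has a unique real analytic solution on a neighbourhood of $|y|\le|a|$. Define
\begin{equation}\label{eq:weights}
\begin{gathered}
V^\phi=E_1[q],\qquad V^t=\int_0^xE_2[q](ax')\,\d x',\qquad v=\Im V^t\,\partial_t+\Im V^\phi\,\partial_\phi,\\
\kappa_1=pV^t-\i\beta p^3q,\qquad \kappa_2=\i s\sqrt\Delta\,p^2q .
\end{gathered}
\end{equation}
Then every solution defined near $S=S^2(t,r)$ satisfies
\begin{equation}\label{eq:J}
\begin{aligned}
8\pi\dot J={}&\Re\int_S\kappa_1\Big(2(r^2+a^2)\dot\Psi_2+\i as\sqrt\Delta\,(\dot\Psi_1-\dot\Psi_3)\Big)\d\mu\\
&-\Re\int_S\kappa_2\Big((r^2+a^2)(\dot\Psi_1-\dot\Psi_3)+\tfrac\i2as\sqrt\Delta\,(\dot\Psi_0-2\dot\Psi_2+\dot\Psi_4)\Big)\d\mu+\int_S\mathcal T,
\end{aligned}
\end{equation}
where
\[
\mathcal T=\Re\Big(\big(\beta-2\i\Psi_2\kappa_1\big)\dot Z^1+\frac{s\sqrt\Delta}{p}(Mq-1)\dot Z^2\Big)+Dv_a\wedge\dot e^a .
\]
\end{thm}

\begin{proof}
Regard \eqref{eq:ode} as two real linear equations for the real and imaginary parts of $\partial_yq$. Up to sign, their determinant is
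\[
\Im\Big(\overline{\i p^2}\,\big(M(a^2-y^2)-rp^2\big)\Big)=r\Sigma^2-M(a^2-y^2)(r^2-y^2).
\]
For $|y|\le|a|$ this is at least $r^2(r^3-Ma^2)$, which is positive because $r>M\ge|a|$. So \eqref{eq:ode} is a regular linear system with analytic coefficients.

Set $V=V^t\partial_t+V^\phi\partial_\phi$. By \eqref{eq:ode}, $V=\partial_\phi+\i v$. The fields $V$ and $\kappa$ are smooth at the poles, since $V^t,V^\phi,\kappa_1,\kappa_2/s$ are smooth in $x$. Write $\kappa_2=s\sqrt\Delta\,w$, so that $w=\i p^2q$. By \eqref{eq:Dkappa}, \eqref{eq:kerrZ} and \eqref{eq:kerrA}, the three components of \eqref{eq:tang} are
\begin{subequations}
\begin{align}
\partial_x\kappa_1+\Delta w/p&=\i\big((r^2+a^2)V^\phi-aV^t\big),\label{eq:k1}\\
xw-s^2\partial_xw+\kappa_1/p&=V^t-as^2V^\phi,\label{eq:k2}\\
\beta w+\kappa_1/p&=V^t .\label{eq:k3}
\end{align}
\end{subequations}
Equation \eqref{eq:k3} is the definition of $\kappa_1$. Subtracting \eqref{eq:k2} from it and dividing by $s^2$ leaves
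\[
aV^\phi=\partial_xw-\i a(p+M)w/p^2,
\]
whose right side is $aE_1[q]$. So \eqref{eq:k2} holds. Substituting $\kappa_1$ turns \eqref{eq:k1} into
\[
p\,\partial_xV^t=\i(r^2+a^2)V^\phi+\i\,\partial_x(p^3\beta q)-\i\Delta pq .
\]
The right side equals $pE_2[q]$, by the two identities
\begin{align*}
\i ap^3\beta-(r^2+a^2)p^2&=p\,(Ma^2s^2-rp^2),\\
\partial_x(p^3\beta)+(r^2+a^2)(3p+M)-\Delta p&=3p\,(rp+M\bar p),
\end{align*}
which follow from \eqref{eq:notation}. Thus \eqref{eq:tang} holds and Proposition \ref{prop:surface} applies. On $S$,
\[
Z=\big(\i(r^2+a^2),\ as\sqrt\Delta,\ 0\big)\d\mu,\qquad P=\big(\beta,\ -s\sqrt\Delta/p,\ 0\big),
\]
and $W=\Psi_2\operatorname{diag}(2,-1,-1)$. Inserting these and \eqref{eq:dict} into \eqref{eq:N} gives \eqref{eq:J}.
\end{proof}

Setting the right side of \eqref{eq:J} to zero gives the charge vanishing condition for angular momentum, to be used together with the one for mass in \cite{AA}.

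\begin{remark}
For $a=0$ only $y=0$ occurs, where $q=0$ and $\partial_yq=-\i/r^2$. Then $\kappa=(\i r^2x,0,0)$ and $v=rx\,\partial_t$. On $S$ we have $\Re\dot Z^1=0$ and $\Re\dot Z^2=r\dot e^0\wedge\d\theta$, while $Dv_a\wedge\dot e^a=s\sqrt\Delta\,\dot e^0\wedge\d\theta$. Hence $\mathcal T=0$, and we recover the familiar Schwarzschild formula
\[
\dot J=-\frac{r^4}{4\pi}\int_S\cos\theta\,\Im\dot\Psi_2\,\d\mu ,
\]
cf.\ \cite{Jezierski}. For the linearized Kerr solution, $\Im\dot\Psi_2=-3M\dot a\cos\theta/r^4$, and this gives $\dot J=M\dot a$.
\end{remark}

\section{Gauge invariant conservation laws}\label{sec:inv}

We now add exact forms to the canonical charges so as to cancel their gauge dependence at every point. The cancellation uses $\Psi_2$ as a pair of coordinates, as in the constructions of local invariants in \cite{Merlin,AB}, together with the twist potentials \cite{Geroch} of the two Killing fields.

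A tetrad gauge transformation changes the first column of $\dot W$ by $-3\Psi_2\,\lambda\times(1,0,0)$. There is thus a unique $\lambda=(0,\lambda_2,\lambda_3)$, smooth and algebraic in $\dot W$, which achieves
\begin{equation}\label{eq:transverse}
\dot\Psi_1=\dot\Psi_3=0 .
\end{equation}
In this section all variations are evaluated after this transformation has been applied. This is a local linear operation, and places no restriction on the perturbation. Define real scalars $\dot r,\dot y$ by
\begin{equation}\label{eq:pdot}
\dot p=\dot r-\i\dot y=\frac{p^4}{3M}\dot\Psi_2 .
\end{equation}
Next, introduce the one-forms
\begin{equation}\label{eq:forms}
\begin{gathered}
\vartheta=\frac\Sigma\Delta\,\iota_{\nabla r}\Re Z^1,\qquad
\tau=\frac{r^2+a^2}{\Sigma}\,\vartheta+\iota_{\nabla y}\Im Z^1,\\
\Xi=\Re A^1-\frac y\Sigma(\tau-\vartheta)+\frac{2Mry}{\Sigma^2}\,\vartheta .
\end{gathered}
\end{equation}
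By the formulas in the appendix, their background values are
\begin{equation}\label{eq:values}
\vartheta=\d t-as^2\d\phi,\qquad \tau=\d t,\qquad \Xi=x\,\d\phi .
\end{equation}
Their variations are defined from \eqref{eq:forms} by the chain rule. The constants $M,a$ are held fixed, the functions $r,y$ are varied according to \eqref{eq:pdot}, and the metric, frame, $Z^1$ and $A^1$ are varied as usual. For example,
\[
\delta(\nabla^ar)=\nabla^a\dot r-h^{ab}\nabla_br,\qquad \delta(e_3y)=e_3(\dot y)+\dot e_3(y),
\]
where $\dot e_b=-H^a{}_be_a$. The same rule applies to the function $u(r,y)$ in
\begin{equation}\label{eq:twist}
u=\frac{My(r^2+a^2)}{\Sigma},\qquad \chi_\phi=2My+s^2u,\qquad
\chi_t=(r-3M)x-\frac{2Mas^2y}{\Sigma}.
\end{equation}
Finally, let
\begin{equation}\label{eq:Theta}
\begin{aligned}
\Theta={}&s\sqrt\Sigma\;\delta(e_3y)\,\d r+(r^2+a^2)\sqrt{\Sigma/\Delta}\;\delta(e_0r)\,\d x\\
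&+\chi_t\,\dot\tau+\Re(\beta\dot p)\,\d t\\
&+4Ma\,\dot\Xi+\frac{2Mx(r^2+a^2)}{\Sigma}(\dot\tau-\dot\vartheta)
+\Big(\dot u-\frac{2Mr^2}{\Sigma}\dot y\Big)s^2\d\phi .
\end{aligned}
\end{equation}

\begin{thm}\label{thm:inv}
On the Kerr exterior with $M>0$ and $|a|\le M$, the real two-forms
\begin{align}
\GG_M&=\frac1{4\pi}\Im\linmass+\frac{3M}{8\pi}\,\d\,\delta\Big(\Xi-\frac y\Sigma\vartheta\Big),\label{eq:GM}\\
\GG_J&=\frac1{8\pi}\big(\Re k_{\partial_\phi}+\d\Theta\big)\label{eq:GJ}
\end{align}
are linear differential expressions in the perturbation, with coefficients which are smooth everywhere, including the axis. They are invariant at each point under all coordinate and tetrad gauge transformations. For every solution they are closed, and
\[
\int_S\GG_M=\dot M,\qquad \int_S\GG_J=\dot J
\]
for every closed surface $S$ homologous to $S^2(t,r)$.
\end{thm}

\begin{proof}
The Carter frame fails to be smooth at the axis only by a rotation of $(e_2,e_3)$. The quantities $Z^1,\dot Z^1,\dot A^1,\dot\Psi_2$ are unaffected by such a change of background frame, and hence are smooth. The same then holds for $\dot r,\dot y,\dot\vartheta,\dot\tau,\dot\Xi$. Since $e_0$, $se_3$, $x$ and $s^2\d\phi$ are smooth, so is $\Theta$. The terms added in \eqref{eq:GM} and \eqref{eq:GJ} are thus globally exact. Closedness and the values of the integrals follow from Proposition \ref{prop:k}, \eqref{eq:MJ} and \eqref{eq:direct}.

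By linearity, it remains to show that both forms vanish for a pure gauge perturbation, and by continuity we may work away from the axis. The variation $\lie_\nu e^a$ of the Carter frame satisfies \eqref{eq:transverse}. So, after \eqref{eq:transverse} has been imposed,
\[
\dot e^a=\lie_\nu e^a-\lambda^a{}_be^b,\qquad \lambda=(\lambda_1,0,0).
\]
Such a $\lambda$ does not affect $h$, $\dot Z^1$ or $\dot\Psi_2$, and it adds $\d\lambda_1$ to $\dot A^1$. Therefore
\begin{equation}\label{eq:lie}
\dot p=\nu(p),\quad \dot Z^1=\lie_\nu Z^1,\quad \dot\vartheta=\lie_\nu\vartheta,\quad
\dot\tau=\lie_\nu\tau,\quad \dot\Xi=\lie_\nu\Xi+\d\Re\lambda_1 .
\end{equation}

Consider first the mass. By \eqref{eq:transverse} and \eqref{eq:pdot}, $\linmass=\frac32M\delta(p^{-2}Z^1)$. Hence \eqref{eq:lie} gives
\[
\GG_M=\frac{3M}{8\pi}\,\lie_\nu\Big[\Im(p^{-2}Z^1)+\d\Big(\Xi-\frac y\Sigma\vartheta\Big)\Big].
\]
The bracket vanishes on the background, by \eqref{eq:values} and \eqref{eq:potential}. This is an instance of the Stewart-Walker argument \cite{SW}.

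For the angular momentum, \eqref{eq:kgauge} gives $\Re k_{\partial_\phi}=\d B$, where
\[
B=\Re\big(P\cdot\iota_\nu Z+(\iota_\nu A+\lambda)\cdot\iota_{\partial_\phi}Z\big).
\]
With $\Pi_t,\Pi_\phi,\sigma$ as in the appendix, \eqref{eq:kerrZ}--\eqref{eq:Pi} give
\begin{align*}
P\cdot\iota_\nu Z&=\nu^t\Pi_t+\nu^\phi\Pi_\phi-\Pi_t(\nu)\,\d t-\Pi_\phi(\nu)\,\d\phi,\\
\iota_\nu A\cdot\iota_{\partial_\phi}Z&=-M\nu^t\d\sigma+\nu^\phi\Pi_\phi-s\sqrt\Delta\,A^3(\nu)\,\d t .
\end{align*}
Using $\Pi_t+s\sqrt\Delta A^3=\beta\,\d p$ and \eqref{eq:dchi}, we obtain
\begin{equation}\label{eq:B}
B=\nu^t\d\chi_t+2\nu^\phi\d\chi_\phi-\Re\big(\beta\nu(p)\big)\d t-\nu(\chi_\phi)\,\d\phi
+\Re\big(\lambda_1\iota_{\partial_\phi}Z^1\big).
\end{equation}

We now evaluate the three lines of \eqref{eq:Theta}. Since $e_3y=e_0r=0$ on the background, only $\lambda$ contributes to the first line. It contributes $-(\Re\lambda_1)e_2$ to $\dot e_3$ and $(\Im\lambda_1)e_1$ to $\dot e_0$, so the first line is
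\[
as^2\Re\lambda_1\,\d r+(r^2+a^2)\Im\lambda_1\,\d x=-\Re\big(\lambda_1\iota_{\partial_\phi}Z^1\big).
\]
The second line is $\chi_t\,\d\nu^t+\Re(\beta\nu(p))\,\d t$. For the third, \eqref{eq:values} and \eqref{eq:lie} give
\[
a\dot\Xi=y\,\d\nu^\phi+\nu(y)\,\d\phi+a\,\d\Re\lambda_1,\qquad
\dot\tau-\dot\vartheta=as^2\d\nu^\phi-2x\,\nu(y)\,\d\phi .
\]
As $\Sigma-x^2(r^2+a^2)=r^2s^2$, the third line equals
\[
2\chi_\phi\,\d\nu^\phi+4Ma\,\d\Re\lambda_1+s^2\Big(\nu(u)+\frac{2Mr^2}\Sigma\nu(y)\Big)\d\phi ,
\]
and its last term is $\nu(\chi_\phi)\,\d\phi$ by \eqref{eq:dchi}. Adding the three lines to \eqref{eq:B} yields
\[
B+\Theta=\d\big(\chi_t\nu^t+2\chi_\phi\nu^\phi+4Ma\Re\lambda_1\big).
\]
Hence $8\pi\GG_J=\d(B+\Theta)=0$.
\end{proof}

\begin{remark}
By tetrad gauge invariance, $\GG_M$ and $\GG_J$ depend only on $h_{ab}$, through at most four derivatives. They are therefore local gauge invariants in the sense of \cite{AB,AABKW}. Those papers give generators for all local gauge invariants on Kerr with $a\ne0$. Theorem \ref{thm:inv} shows that both canonical charges have conserved densities within this class.
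\end{remark}

\section{Conclusions}\label{sec:concl}

On Kerr, both $\dot M$ and $\dot J$ can be computed on each Boyer-Lindquist sphere from the undifferentiated linearized Weyl scalars and tetrad. Both are also fluxes of closed two-forms which are gauge invariant at each point. A single two-form which is both algebraic and closed exists only for the mass, since on any vacuum background such a form is equivalent to a Killing spinor.

For $a\neq0$ the weights in \eqref{eq:J} are specified by the linear system \eqref{eq:ode}, which we have not solved in closed form. The forms in Theorem \ref{thm:inv} have elementary coefficients, but these contain inverse powers of $\Delta$, and we make no claim about their extension to the horizon.

\appendix
\section{Coordinate expressions}

In the notation \eqref{eq:notation}, the Carter coframe is
\begin{gather*}
e^0=\sqrt{\Delta/\Sigma}\,(\d t-as^2\d\phi),\qquad e^1=\sqrt{\Sigma/\Delta}\,\d r,\\
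e^2=\sqrt\Sigma\,\d\theta,\qquad e^3=\frac{s}{\sqrt\Sigma}\big((r^2+a^2)\d\phi-a\,\d t\big).
\end{gather*}
Its bivectors are
\begin{equation}\label{eq:kerrZ}
\begin{aligned}
Z^1&=\d t\wedge\d p+\d\phi\wedge\big(\i(r^2+a^2)\d x-as^2\d r\big),\\
Z^2&=\sqrt\Delta\,(\d t-as^2\d\phi)\wedge\d\theta+\frac{\i s}{\sqrt\Delta}\big((r^2+a^2)\d\phi-a\,\d t\big)\wedge\d r,\\
Z^3&=s\sqrt\Delta\,\d t\wedge\d\phi+\frac{\i\Sigma}{\sqrt\Delta}\,\d r\wedge\d\theta ,
\end{aligned}
\end{equation}
and the solution of $\d Z+A\times Z=0$ is
\begin{equation}\label{eq:kerrA}
A^1=\frac{\i M}{p^2}\d t+\beta\,\d\phi,\qquad A^2=-\frac{s\sqrt\Delta}{p}\d\phi,\qquad
A^3=\frac1p\Big(\sqrt\Delta\,\d\theta-\frac{\i as}{\sqrt\Delta}\d r\Big).
\end{equation}
In particular $D(p,0,0)=\iota_{\partial_t}Z$. The function $\sigma=x-\i as^2/p$ satisfies $\iota_{\partial_\phi}Z^1=\i p^2\d\sigma$, so that
\begin{equation}\label{eq:potential}
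p^{-2}Z^1=\d\big(p^{-1}\d t-\i\sigma\,\d\phi\big)=\d\big(p^{-1}(\d t-as^2\d\phi)-\i x\,\d\phi\big).
\end{equation}
For $P=\iota_{\partial_\phi}A$ we have $P\cdot Z=\d t\wedge\Pi_t+\d\phi\wedge\Pi_\phi$, where
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi_t&=\beta\,\d p-s\sqrt\Delta\,A^3=\d\Big((r-2M)x+\frac{\i Mas^2}{p}\Big),\\
\Pi_\phi&=\Big(\i(r^2+a^2)x+Mas^2\,\frac{2rp+r^2+a^2}{p^2}\Big)\d x-\i s^2\Big(r-\frac{Ma^2s^2}{p^2}\Big)\d r .
\end{aligned}
\end{equation}
Taking real parts and comparing with \eqref{eq:twist},
\begin{equation}\label{eq:dchi}
\Re(\Pi_t-M\d\sigma)=\d\chi_t,\qquad
\Re\Pi_\phi=s^2\Big(\d u+\frac{2Mr^2}{\Sigma}\d y\Big)=\d\chi_\phi .
\end{equation}

These expressions also confirm the normalization \eqref{eq:MJ}. Consider a variation of the Carter frame within the Kerr family. By \eqref{eq:potential}, $\int_S(-\Psi_2)^{2/3}Z^1=4\pi\i M^{2/3}$. Varying this and multiplying by $\frac32M^{1/3}$ gives $\int_S\linmass=4\pi\i\,\delta M$. Next, $\partial_\phi$ is tangent to $S=S^2(t,r)$, so that $\iota_{\partial_\phi}(\dot A\cdot Z)$ pulls back to zero and $k_{\partial_\phi}=\delta(P\cdot Z)$ on $S$. Since
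\[
\Re\int_SP\cdot Z=2\pi\big[\chi_\phi\big]_{x=-1}^{x=1}=8\pi Ma,
\]
we get $\dot J=\delta(Ma)$.

\end{document}
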